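# Sharp conditions for large intersections in abelian group actions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a countable abelian group. A family $\{\varphi_1,\dots,\varphi_k\}$ of endomorphisms has the *large intersections property* (LIP) if, for every ergodic system $(X,\mu,(T_g)_{g\in G})$, every measurable $A$ and every $\varepsilon>0$, the set
$$\{g:\ \mu(A\cap T_{\varphi_1g}^{-1}A\cap\dots\cap T_{\varphi_kg}^{-1}A)>\mu(A)^{k+1}-\varepsilon\}$$
is syndetic. An integer stands for multiplication by that integer.

### Previous results

**Triple recurrence.** The family $\{r,s,r+s\}$ has the LIP in $\mathbb Z$ [BHK, Fr] and in $\mathbb F_p^\infty$ [BTZ]. The best general result I know is due to Ackelsberg, Bergelson and Best [ABB, Theorem 1.11] and, independently, Shalom [S, Theorem 1.3]. It gives the LIP when **all four** of $rG$, $sG$, $(r+s)G$, $(r-s)G$ have finite index. Shalom asked when these hypotheses can be removed. Ackelsberg, Bergelson and Shalom asked whether $\{1,2,3\}$ has the LIP in $(\mathbb Q_{>0},\cdot)$ [ABS, Question 1.19].

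Non-integer endomorphisms were left open in [ABB]. For the finitary analogue over $\mathbb F_p$, Berger, Sah, Sawhney and Tidor [BSST] found a sufficient eigenvalue condition, and a counterexample over $\mathbb F_5$ that violates it. Ackelsberg and Bergelson conjectured that this condition is necessary and sufficient in rings of integers [AB, Conjecture 1.11].

**Double recurrence.** The pair $\{\varphi,\psi\}$ has the LIP if all three of $\varphi G$, $\psi G$, $(\psi-\varphi)G$ have finite index [ABB], or if two of them do [ABS]. Question 1.12 of [ABS] asks whether one suffices. Ackelsberg [A] proved this under an additional injectivity hypothesis. Question 1.18 of [ABS] asks whether all coprime pairs of integers have the LIP in $(\mathbb Q_{>0},\cdot)$.

### New results

**Theorem A.** *Let $\varphi,\psi$ be commuting endomorphisms of $G$. Suppose there is a homogeneous $P\in\mathbb Z[x,y]$ such that $P(\varphi,\psi)=0$ and $P(\varphi,-\psi)G$ has finite index. Then $\{\varphi,\psi,\varphi+\psi\}$ has the LIP.*

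*In particular, taking $P=sx-ry$, the family $\{r,s,r+s\}$ has the LIP whenever $2rsG$ has finite index.*

One of $r,s,r+s$ is even, so this contains the theorem of [ABB, S]. The images of $\psi\pm\varphi$ may now have infinite index. The number $2rs$ is best possible in the following sense.

**Theorem B.** *Let $r,s$ be nonzero integers with $|r|\ne|s|$, and let $p$ be a prime dividing $2rs$. Then $\{r,s,r+s\}$ fails the LIP in $G=\mathbb Z\oplus\bigoplus_{\mathbb N}\mathbb Z_{(p)}$, a group in which $nG$ has finite index for every $n$ prime to $p$. Consequently it also fails the LIP in $(\mathbb Q_{>0},\cdot)$.*

Here $\mathbb Z_{(p)}$ is the ring of rationals with denominator prime to $p$. So, for such $r,s$, the hypothesis "$nG$ has finite index" guarantees the LIP exactly when every prime factor of $2rs$ divides $n$. This answers Shalom's question. It also shows that the Bergelson–Host–Kra theorem fails for four-term geometric progressions, answering [ABS, Question 1.19].

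**Theorem C.** *(i) Let $M_1,M_2$ be nonsingular integer $d\times d$ matrices. Then $\{M_1,M_2,M_1+M_2\}$ has the LIP in $\mathbb Z^d$ if and only if no two eigenvalues of $M_2M_1^{-1}$ are negatives of each other.*

*(ii) The Ackelsberg–Bergelson conjecture holds. That is, let $K$ be a number field and let $r,s\in\mathcal O_K$ be distinct and nonzero. The set*
$$\{n:\mu(A\cap T_{rp(n)}^{-1}A\cap T_{sp(n)}^{-1}A\cap T_{(r+s)p(n)}^{-1}A)>\mu(A)^4-\varepsilon\}$$
*is syndetic for all ergodic $\mathcal O_K$-systems, all $A$, all $\varepsilon>0$ and all $\mathcal O_K$-valued intersective $p\in K[x]$ if and only if no two conjugates of $s/r$ are negatives of each other.*

*Intersective* means that $p$ takes a value in every finite-index subgroup.

**Theorem D.** *(i) If one of $\varphi G,\psi G,(\psi-\varphi)G$ has finite index, then $\{\varphi,\psi\}$ has the LIP.*

*(ii) For distinct nonzero coprime integers $a,b$, the converse holds in every $G$.*

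This settles Questions 1.12 and 1.18 of [ABS]. For example, $\{2,5\}$ fails the LIP in $(\mathbb Q_{>0},\cdot)$.

### Method and credit

Theorem A rests on an inverse theorem along an arbitrary subgroup (Proposition 4), which is proved from scratch. Localising to Bohr sets goes back to [BHK, Fr]. The multipliers of Section 4 are modelled on the quasi-affine cocycles of [HK, ABB]. The proof of Proposition 4 is in the spirit of Jacobs–de Leeuw–Glicksberg theory and of stabiliser arguments for approximate groups [H]. Quadratic phases were used to lower four-point counts in [Go, BSST].

## 2. Preliminaries

Probability spaces are standard. Write $e(t)=e^{2\pi it}$, $\hat G=\mathrm{Hom}(G,\mathbb R/\mathbb Z)$, $T_gf=f\circ T_g$ and $\Delta_gf=\bar f\,T_gf$.

The letter $\mathsf M$ denotes an invariant mean on $\ell^\infty(G)$. We write $\operatorname{UC-lim}a=c$ if $\mathsf Ma=c$ for all $\mathsf M$. A set is *null* if every invariant mean vanishes on it. It is syndetic exactly when none does. Subgroups of infinite index are null.

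**Neighbourhoods, "near $0$", and limits $g\to0$ or $(h,k)\to0$ always refer to the Bohr topology.** Endomorphisms are continuous in this topology, and neighbourhoods of $0$ are syndetic. For functions of $(h,k)$, write $b\sim b'$ if $b-b'\to0$. A *weight on $U$* is a nonnegative almost periodic function of mean $1$ that vanishes outside $U$. Every neighbourhood of $0$ carries one.

We use Følner's theorem [Fø]: *if $D$ is not null, then $2D-2D:=D+D-D-D$ is a neighbourhood of $0$.*

**Lemma 1.**

(a) *An endomorphism $\tau$ with finite-index image maps neighbourhoods of $0$ to neighbourhoods of $0$.*

(b) *If $c:G\to\mathbb R/\mathbb Z$ satisfies $c(h+k)\sim c(h)+c(k)$, then $c(g)\to0$.*

(c) *If $\beta:G\to\hat G$ is additive near $0$ and $\beta(h)(k)\sim0$, then $\beta=0$ near $0$.*

(d) *Let $b:G^2\to\mathbb R/\mathbb Z$ be biadditive near $0$. Suppose there are $c>0$ and a neighbourhood $U$ of $0$ such that, for all finitely supported probability measures $\sigma,\sigma'$ on $U$, there are $1$-bounded $u,v$ with*
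$$|\mathbb E_{h\sim\sigma,\,k\sim\sigma'}\,e(b(h,k))u(h)v(k)|\ge c.$$
*Then $b\sim0$.*

*Proof.* (a) Given $U$, choose a neighbourhood $V$ with $2V-2V\subset U$. Apply Følner's theorem to the syndetic set $\tau V$.

(b) Choose a symmetric neighbourhood $V$ such that the additivity error is less than $\varepsilon$ on $(V+V)^2$. Some non-null $D\subset V$ has $c(D)$ of diameter less than $\varepsilon$. Then $c$ is within $5\varepsilon$ of $0$ on $2D-2D$.

(c) Let $U$ be small and let $\eta$ be a weight on $U$. Then $|\mathsf M(\eta\,e(\beta(h)))|\ge1/2$ for all $h\in U$. By Bessel's inequality, $\beta(U)$ is finite. So $\beta$ is constant on a non-null $D\subset U$, and it vanishes on $2D-2D$.

(d) Shrink $U$ so that it is symmetric and $b$ is biadditive on its eightfold sumset. Cauchy–Schwarz gives
$$\mathbb E_{h,h'\sim\sigma}|\mathbb E_{k\sim\sigma'}e(b(h-h',k))|\ge c^2.$$
Fix a weight $\eta$ on $U$ and put $a(h)=\mathsf M_k\,\eta(k)e(b(h,k))$. Since $\mathsf M$ is a weak* limit of finitely supported probability measures, $\mathbb E_{h,h'\sim\sigma}|a(h-h')|\ge c^2$ for every $\sigma$.

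Let $D=\{h\in U-U:|a(h)|\ge c^2/2\}$, a symmetric set containing $0$. A set $F\subset U$ with no nonzero difference in $D$ has at most $2/c^2$ elements. A maximal such $F$ satisfies $U\subset F+D$, so $D$ is syndetic.

For $h\in D$ and $k\in U$, invariance gives $e(b(h,k))a(h)=\mathsf M_l\,\eta(l-k)e(b(h,l))$. Hence
$$|e(b(h,k))-1|\le2c^{-2}\|\eta(\cdot-k)-\eta\|_\infty .$$
Thus $b(h,k)\to0$ as $k\to0$, uniformly for $h\in D$, and therefore uniformly on the neighbourhood $2D-2D$. ∎

Call $a\in\ell^\infty(G)$ *aperiodic* if $\mathsf M(e(\chi)a)=0$ for all $\mathsf M$ and all $\chi\in\hat G$. A *local mean* is a positive linear functional $\mathsf L$ on $\ell^\infty(G)$ with $\mathsf L1=1$ that annihilates every aperiodic sequence and every sequence tending to $0$ as $g\to0$.

**Lemma 2.** *Let $a$ be real and bounded, with $\mathsf La\ge\alpha$ for every local mean. For each $\varepsilon>0$ there is a neighbourhood $U$ of $0$ such that $\mathsf M(\eta a)\ge\alpha-\varepsilon$ for all $\mathsf M$ and all weights $\eta$ on $U$. In particular, $\{a>\alpha-2\varepsilon\}$ is syndetic.*

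*Proof.* Otherwise choose violating $\mathsf M_U,\eta_U$ for every $U$. As $U$ shrinks, any weak* cluster point of the functionals $\mathsf M_U(\eta_U\,\cdot)$ is a local mean with $\mathsf La\le\alpha-\varepsilon$. This is a contradiction. It follows that no invariant mean vanishes on $\{a>\alpha-2\varepsilon\}$. ∎

Fix an ergodic system. Let $\Lambda\subset\hat G$ be its group of eigenvalues, $\mathcal E$ the group of unimodular eigenfunctions, and $\mathcal Z$ the Kronecker factor. For each $\lambda\in\Lambda$ choose $e_\lambda\in\mathcal E$ with that eigenvalue. Let $\mathcal I_\rho$ be the $\sigma$-algebra of $\rho G$-invariant sets. If $\rho G$ has finite index, then for bounded $F,F'$,
$$\|E(\Delta_tF|\mathcal I_\rho)\|_2^2=\sum_{\lambda\in\Lambda,\ \lambda\circ\rho=0}|\langle T_tF,e_\lambda F\rangle|^2\quad\text{(a finite sum)},\tag{1}$$
$$\mathsf M_k|\langle T_{\rho k}F,F'\rangle|^2\le[G:\rho G]\,\|F'\|_2^2\,\sup_\lambda|\langle F,e_\lambda\rangle|^2.\tag{2}$$
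Identity (1) is Parseval's. For $\rho=1$, inequality (2) follows from Wiener's lemma. The general case follows by averaging the push-forward of $\mathsf M$ over the cosets of $\rho G$.

Given endomorphisms $a_0,\dots,a_3$, put
$$I(f_0,f_1,f_2,f_3)(g)=\int\prod_{n=0}^3T_{a_ng}f_n\,d\mu.$$

**Lemma 3.** *Let $|f_n|\le1$, let $\{i,j,l,m\}=\{0,1,2,3\}$, and put $\mathcal I=\mathcal I_{a_i-a_j}$. For all $\mathsf M$, all $\chi\in\hat G$ and all finitely supported probability measures $\sigma,\sigma'$ on $G$,*
$$|\mathsf M(e(\chi)I)|^4\le\mathbb E_{h,h'\sim\sigma}\,\mathbb E_{k,k'\sim\sigma'}\,K(h-h',k-k'),$$
*where*
$$K(h,k)=\int E(\Delta_{(a_i-a_l)h}\Delta_{(a_i-a_m)k}f_i|\mathcal I)\;E(\Delta_{(a_j-a_l)h}\Delta_{(a_j-a_m)k}f_j|\mathcal I)\,d\mu .$$

*Proof.* The functional $\mathbb MF=\mathsf M_g\int F(x,g)\,d\mu(x)$ is invariant under the commuting maps
$$S_h(x,g)=(T_{-a_lh}x,g+h),\qquad S'_k(x,g)=(T_{-a_mk}x,g+k).$$
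Let $F_n(x,g)=f_n(T_{a_ng}x)$, $F=e(\chi)F_iF_j$ and $F_{hk}=F\circ S_hS'_k$. Since $F_l$ is $S$-invariant and $F_m$ is $S'$-invariant,
$$\mathsf M(e(\chi)I)=\mathbb M\,\mathbb E_{h,k}(F_l\circ S'_k)(F_m\circ S_h)F_{hk}.$$
By Jensen's inequality and two applications of Cauchy–Schwarz, the fourth power of its modulus is at most
$$\mathbb E_{h,h',k,k'}\,\mathbb M\big(F_{hk}\overline{F_{h'k}}\,\overline{F_{hk'}}F_{h'k'}\big).$$
The character cancels. The mean ergodic theorem evaluates the inner expression as $K(h-h',k-k')$. ∎

If $\sigma$ runs through the uniform measures on a Følner sequence, every cluster point of the laws of $h-h'$ is an invariant mean. So either average in Lemma 3 can be replaced by an invariant mean, and then the other.

## 3. Proof of Theorem D

(i) After translating the pattern, we may assume that $\delta=\psi-\varphi$ has finite-index image. Let $\mathcal K_\varphi$ be the $\sigma$-algebra whose $L^2$ space is spanned by the eigenfunctions of $(T_{\varphi g})_g$. Define $\mathcal K_\psi$ likewise.

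Apply Lemma 3 with $(a_n)=(0,\varphi,\psi,0)$, $f_3=1$ and $(i,j,l,m)=(1,3,0,2)$. The mean of $K(h,k)$ in $k$ is $\|E(\Delta_{\varphi h}f_1|\mathcal I_\delta)\|_2^2$. If $E(f_1|\mathcal K_\varphi)=0$, then (1) and Wiener's lemma show that this has mean zero in $h$. So $I$ is aperiodic. The same holds if $E(f_2|\mathcal K_\psi)=0$.

For $F\in L^2(\mathcal K_\varphi)$ we have $T_{\varphi g}F\to F$ as $g\to0$, and similarly for $\psi$. Hence every local mean satisfies
$$\mathsf L\,I(1_A,1_A,1_A,1)=\int1_A\,E(1_A|\mathcal K_\varphi)\,E(1_A|\mathcal K_\psi)\,d\mu\ge\mu(A)^3.$$
The last step is Chu's inequality [C, Lemma 1.6], which holds for any two sub-$\sigma$-algebras. Apply Lemma 2.

(ii) We adapt Chu's counterexample [C]. If all three indices are infinite, there are primes $p_1\mid a$, $p_2\mid b$, $p_3\mid b-a$ with each $G/p_iG$ infinite. Each $p_i$ divides only one of $a,b,b-a$.

Take independent i.i.d. fields $X_i$ on $G/p_iG$, uniform on three symbols. This is a weakly mixing $G$-system. Let $A$ be the event that $X_1(0),X_2(0),X_3(0)$ are distinct, so $\mu(A)=2/9$.

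For $g$ outside the null set $\bigcup p_iG$, the values at $0,ag,bg$ are $(x,y,z')$, $(x,y',z)$, $(x',y,z)$, with six independent variables. The triple intersection therefore has measure $\frac29\cdot\frac1{27}=\frac34\mu(A)^3$. ∎

## 4. An inverse theorem along a subgroup

Let $\tau$ be any endomorphism. A *$\tau$-multiplier* is a map $g\mapsto\omega_g\in\mathcal E$ with
$$\|\omega_{h+k}-\omega_h\,T_{\tau h}\omega_k\|_\infty\to0\quad\text{as }(h,k)\to0.$$
Its *frequency* $\beta(g)\in\Lambda$ is the eigenvalue of $\omega_g$. Eigenfunctions with different eigenvalues are orthogonal, so $\beta$ is additive near $0$. Interchanging $h$ and $k$ gives
$$\beta(h)(\tau k)\sim\beta(k)(\tau h).\tag{3}$$

We identify frequencies that agree near $0$. Near $0$, the quotient of two multipliers with the same frequency is scalar-valued, and it tends to $1$ by Lemma 1(b). So the vector space
$$V_\tau(\beta)=\{f\in L^\infty:\ \|T_{\tau g}f-\omega_gf\|_2\to0\text{ as }g\to0\}$$
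depends only on $\beta$. Clearly
$$V_\tau(\beta)V_\tau(\beta')\subset V_\tau(\beta+\beta'),\qquad\overline{V_\tau(\beta)}=V_\tau(-\beta),\qquad\mathcal E\subset V_\tau(0).$$
Thus the sum $\mathcal A_\tau$ of these spaces is a unital $*$-algebra. It is dense in $L^4(\mathcal Y_\tau)$, where $\mathcal Y_\tau\supset\mathcal Z$ is the $\sigma$-algebra it generates.

**Proposition 4.** *If $f\in L^\infty$ and $E(f|\mathcal Y_\tau)=0$, then $\operatorname{UC-lim}_h\sup_\lambda|\langle\Delta_{\tau h}f,e_\lambda\rangle|=0$.*

*Proof.* Suppose some $\mathsf M$ gives this sequence positive mean. We construct $u\in\mathcal A_\tau$ with $\langle u,f\rangle\neq0$.

*An invariant measure.* Let $\mathcal G$ be the group of unitaries $\omega T_{\tau g}$, with $\omega\in\mathcal E$ and $g\in G$. Let $\mathcal S$ be its weak operator closure. This is a compact metrisable semigroup with separately continuous multiplication, and it is closed under adjoints. Its elements preserve the unit ball of $L^\infty$. They also commute with each $T_t$ up to a unimodular scalar.

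For $\Phi\in C_c(\mathcal S\setminus\{0\})$ put
$$\nu(\Phi)=\mathsf M_g\sum_{\lambda\in\Lambda}\int_0^1\Phi\big(e(t)e_\lambda T_{\tau g}\big)\,dt .$$
The support of $\Phi$ is covered by finitely many sets $\{Y:|\langle Yv,v'\rangle|>\varepsilon\}$ with $v,v'$ bounded. By Bessel's inequality, the number of contributing $\lambda$ is bounded uniformly in $g$. So $\nu$ defines a Radon measure on $\mathcal S\setminus\{0\}$, invariant under left multiplication by $\mathcal G$.

By assumption, some compact set $\{Y:|\langle Yf,f\rangle|\ge\varepsilon\}$ with $\varepsilon>0$ has positive measure. Choose $W\in\operatorname{supp}\nu$ in it.

*The operator $W$ is a partial isometry.* Suppose $WW^*W\ne W$. Since $W^*W\neq0$, there are relatively compact open sets $O\ni W$ and $O'\ni W^*W$ in $\mathcal S\setminus\{0\}$ with
$$W^*O\subset O',\qquad WW^*O\cap\overline O=\emptyset.$$
Take $U_n\in\mathcal G$ with $U_n\to W^*$. For every $Y\in O$, eventually $U_nY\in O'$. Hence $\nu(U_nO\cap O')\to\nu(O)>0$. On the other hand,
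$$\begin{aligned}\limsup_n\nu(U_nO\cap U_mO)&=\limsup_n\nu\{Y\in O:U_m^*U_nY\in O\}\\&\le\nu\{Y\in O:U_m^*W^*Y\in\overline O\}.\end{aligned}$$
The right side tends to $0$ as $m\to\infty$, because $U_m^*W^*Y\to WW^*Y\notin\overline O$.

We can therefore choose arbitrarily many sets $U_nO\cap O'$, each of measure at least $\nu(O)/2$, with arbitrarily small pairwise overlaps. This contradicts $\nu(O')<\infty$.

*The function $u$.* It follows that $WW^*$ is the orthogonal projection onto the range of $W$, which is closed and $T$-invariant. The function $u_0=WW^*f$ is bounded, and $\langle u_0,f\rangle\ne0$ because $\langle Wf,f\rangle\neq0$.

Enumerate $G$ as $(t_n)$. Set $u=\sum_n2^{-n}\zeta_nT_{t_n}u_0$, with the $\zeta_n$ independent and uniform in $[0,1]$. By ergodicity and Fubini's theorem, almost every choice gives $u\ne0$ a.e. and $\langle u,f\rangle\ne0$. Fix such a choice. Then $u$ is bounded, and $v=W^*u$ satisfies $Wv=u$ and $\|v\|_2=\|u\|_2$.

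*The multiplier.* For $\varepsilon>0$, the set $\{Y:\operatorname{Re}\langle Yv,u\rangle>\|u\|_2^2-\varepsilon^2/2\}$ is a neighbourhood of $W$, so it has positive measure. Therefore
$$D=\{g:\ \|\omega T_{\tau g}v-u\|_2<\varepsilon\text{ for some }\omega\in\mathcal E\}$$
is not null. If four unitaries satisfy $\|U_iv-u\|_2<\varepsilon$, then $\|U_1U_2^*U_3U_4^*u-u\|_2<4\varepsilon$. Følner's theorem now gives
$$\min_{\omega\in\mathcal E}\|T_{\tau g}u-\omega u\|_2\to0\quad\text{as }g\to0.$$
The minimum is attained, by Bessel's inequality. Let $\omega_g$ attain it.

Put $\xi=\overline{\omega_{h+k}}\,\omega_hT_{\tau h}\omega_k\in\mathcal E$. Computing $T_{\tau(h+k)}u$ in two ways shows that $\int\xi|u|^2\to\int|u|^2$ as $(h,k)\to0$. Since $u\neq0$ a.e., each $|\int e_\lambda|u|^2|$ with $\lambda\ne0$ is less than $\int|u|^2$. By Bessel's inequality, so is their supremum. Hence $\xi$ is a constant function for $(h,k)$ near $0$, and this constant tends to $1$. Thus $\omega$ is a multiplier and $u\in\mathcal A_\tau$. ∎

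## 5. Proof of Theorem A

The polynomial $P(x,-y)-P(x,y)$ is divisible by $2y$, so $2\psi G$ has finite index. Since $P(x,-y)=\pm P(-x,y)$, so does $2\varphi G$.

Put $\theta=\varphi+\psi$, $\delta=\psi-\varphi$ and $(a_n)=(0,\varphi,\psi,\theta)$. Set $\tau_0=\tau_3=\theta$, $\tau_1=\tau_2=\delta$ and $(\iota_n)=(-1,-1,1,1)$.

We use Lemma 3 with $i\in\{0,3\}$, $j\in\{1,2\}$, $l=3-i$ and $m=3-j$. Both $a_i-a_j$ and $\rho:=a_i+a_j-\theta$ lie in $\{\pm\varphi,\pm\psi\}$, and
$$K(h,k)=\int E(\Delta_{\rho k}\Delta_{\iota_i\theta h}f_i|\mathcal I)\,E(\Delta_{\rho h}\Delta_{\iota_j\delta k}f_j|\mathcal I)\,d\mu.\tag{4}$$
In Steps 1 and 2 we normalise so that $|f_n|\le1$.

**Step 1.** *If $E(f_n|\mathcal Y_{\tau_n})=0$ for some $n$, then $I(f_0,\dots,f_3)$ is aperiodic.*

Take $n=i$; the case $n=j$ is symmetric. By (1), (2) and (4),
$$\mathsf M_k|K(h,k)|\le C\sup_\lambda|\langle\Delta_{\iota_i\theta h}f_i,e_\lambda\rangle|,$$
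where $C$ depends only on the indices of $\varphi G$ and $\psi G$. The right side has mean zero in $h$ by Proposition 4. Apply Lemma 3.

Call a $\theta$-frequency $\beta$ and a $\delta$-frequency $\gamma$ *compatible* if
$$\beta(h)(\rho k)+\gamma(k)(\rho h)\sim0\quad\text{for }\rho=\varphi\text{ and }\rho=\psi.\tag{5}$$

**Step 2.** *If $f_n\in V_{\tau_n}(\beta_n)$ and $I(f_0,\dots,f_3)$ is not aperiodic, then $\beta_3=-\beta_0$, $\beta_2=-\beta_1$, and $\beta_0,\beta_1$ are compatible.*

Let $|\mathsf M(e(\chi)I)|^4=2c_0>0$. Write $b_i(h,k)=\beta_i(h)(k)$ for $i=0,3$, and $b_j(h,k)=\beta_j(k)(h)$ for $j=1,2$.

A function $f$ with $\tau$-multiplier $\omega$ satisfies $\Delta_{\tau h}f=\omega_h|f|^2+o(1)$ in $L^2$. So (4) gives, as $(h,k)\to0$,
$$K(h,k)=e(b(h,k))\int E(\Delta_{\rho k}|f_i|^2\,|\mathcal I)\,E(\Delta_{\rho h}|f_j|^2\,|\mathcal I)\,d\mu+o(1),$$
where $b(h,k)=\iota_ib_i(h,\rho k)+\iota_jb_j(\rho h,k)$ is biadditive near $0$.

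Choose $U$ so small that $b$ is biadditive and the error is less than $c_0$ on $(U-U)^2$. For $\sigma,\sigma'$ supported on $U$, Lemma 3 shows that the main term at $(h-h',k-k')$ has average of modulus at least $c_0$. By pigeonholing, fix $h',k'$ and the point of $X$. Then expand $b(h-h',k-k')$. This gives the hypothesis of Lemma 1(d), so $b\sim0$.

The four choices of $(i,j)$ yield
$$\begin{aligned}b_0(h,\psi k)&\sim-b_1(\psi h,k),&b_3(h,\psi k)&\sim-b_2(\psi h,k),\\ b_0(h,\varphi k)&\sim b_2(\varphi h,k),&b_3(h,\varphi k)&\sim b_1(\varphi h,k).\end{aligned}\tag{6}$$
Let $c=b_0+b_3$ and $c'=b_1+b_2$. Then $c(h,\psi k)\sim-c'(\psi h,k)$ and $c(h,\varphi k)\sim c'(\varphi h,k)$. Since $\varphi$ and $\psi$ commute,
$$c(\varphi h,-\psi k)\sim c(\psi h,\varphi k).$$
Let $N=\deg P$. Applying this relation repeatedly to each monomial of $P$ gives
$$c(\varphi^Nh,P(\varphi,-\psi)k)\sim c(P(\varphi,\psi)h,\varphi^Nk)=0.$$
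Lemma 1(a) gives $c\sim0$, and then $c'\sim0$. By Lemma 1(c), $\beta_3=-\beta_0$ and $\beta_2=-\beta_1$ near $0$. Now (6) reduces to (5).

Fix a local mean $\mathsf L$. For bounded $F,F'$ we have
$$\mathsf L_g\int F\,T_{\varphi g}F'\,d\mu=\int E(F|\mathcal Z)E(F'|\mathcal Z)\,d\mu.\tag{7}$$
Indeed, $F'-E(F'|\mathcal Z)$ contributes an aperiodic sequence by (2), and the rest is continuous at $0$.

**Step 3.** *If $\beta,\gamma$ are compatible, $f,f'\in V_\theta(\beta)$ and $u,u'\in V_\delta(\gamma)$, then*
$$\mathsf L\,I(f,u,\overline{u'},\overline{f'})=\int E(f\overline{f'}|\mathcal Z)\,E(u\overline{u'}|\mathcal Z)\,d\mu.$$

By additivity, (5) also holds for $\rho=\theta$ and $\rho=\delta$. Together with (3), this gives
$$(\beta+\gamma)(h)(\theta k)\sim\beta(k)(\theta h)+\gamma(h)(\theta k)\sim0,$$
$$(\beta+\gamma)(h)(\delta k)\sim\beta(h)(\delta k)+\gamma(k)(\delta h)\sim0.$$
Add these two relations. Since $\theta+\delta=2\psi$ has finite-index image, Lemma 1(a) and (c) give $\beta+\gamma=0$ near $0$.

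Let $\omega,\omega'$ be multipliers with frequencies $\beta,\gamma$. For $g$ near $0$, the function $\kappa_g=\omega_gT_{\varphi g}\omega'_g$ is then a scalar. The multiplier identities give
$$\begin{aligned}\kappa_{h+k}\,\overline{\kappa_h\kappa_k}&\sim e\big(\beta(h)(\theta k)+\gamma(h)(\delta k)+\gamma(h)(\varphi k)+\gamma(k)(\varphi h)\big)\\&=e\big(\beta(h)(\varphi k)+\gamma(k)(\varphi h)\big)\sim1.\end{aligned}$$
So $\kappa_g\to1$ by Lemma 1(b). Hence, as $g\to0$,
$$I(f,u,\overline{u'},\overline{f'})(g)=\int f\,T_{\theta g}\overline{f'}\;T_{\varphi g}(u\,T_{\delta g}\overline{u'})\,d\mu=\int f\overline{f'}\,T_{\varphi g}(u\overline{u'})\,d\mu+o(1).$$
Apply (7).

**Step 4: positivity.** Define a sesquilinear form on $\mathcal A_\theta\otimes\mathcal A_\delta$ by
$$[f\otimes u,f'\otimes u']=\mathsf L\,I(f,u,\overline{u'},\overline{f'}).$$
The subspaces $V_\theta(\beta)\otimes V_\delta(\gamma)$ span this space. By Step 2, they are mutually orthogonal, and the form vanishes on those with $\beta,\gamma$ incompatible. By Step 3, on each of the others it is the inner product of $L^2(\mu\times_{\mathcal Z}\mu)$.

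The form is therefore positive semidefinite. Cauchy–Schwarz against $1\otimes1$, together with (7), gives
$$\mathsf L\,I(f,u,\bar u,\bar f)\ge\Big|\int E(f|\mathcal Z)E(u|\mathcal Z)\,d\mu\Big|^2 .$$
By $L^4$-continuity this extends to $f=E(1_A|\mathcal Y_\theta)$ and $u=E(1_A|\mathcal Y_\delta)$. With Step 1, we obtain
$$\mathsf L\,I(1_A,1_A,1_A,1_A)\ge\Big(\int E(1_A|\mathcal Z)^2d\mu\Big)^2\ge\mu(A)^4.\tag{8}$$
Lemma 2 completes the proof. ∎

## 6. Counterexamples

We keep the pattern $(a_n)=(0,\varphi,\psi,\varphi+\psi)$, without assuming commutativity. *Generic* means outside a null set. Interchanging $\varphi,\psi$, or changing the sign of either, only reorders or translates the pattern.

In all the examples below, the four points $a_ng$ are generically distinct. It then suffices to find an ergodic system, a function $0\le f\le1$ and $c>0$ with
$$I(f,f,f,f)\le\Big(\int f\Big)^4-c\quad\text{generically}.$$
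To obtain a set, take the product with the Bernoulli shift on $[0,1]^G$ and let $A=\{(x,y):y_0<f(x)\}$.

*Random phases* on an infinite quotient of $G$ are i.i.d. variables $\zeta_t$, indexed by that quotient and uniform on the unit circle. They form a weakly mixing system, so adjoining them independently preserves ergodicity.

### 6.1 Quadratic phases

Choose reals $\xi_0,\xi_1,\dots$ that are linearly independent over $\mathbb Q$ together with $1$. Let $\mathcal P$ be the group of real polynomials on $\mathbb Z^d$ of degree at most $2$ whose nonconstant coefficients lie in $\sum\mathbb Q\xi_i$.

Let $X$ be the set of homomorphisms $\mathcal P\to S^1$ sending each constant $t$ to $e(t)$. This is a coset of the compact dual of $\mathcal P/\mathbb R$. Translation of polynomials induces a $\mathbb Z^d$-action preserving Haar measure. The evaluation functions $[Q]$ satisfy
$$[Q][Q']=[Q+Q'],\qquad T_t[Q]=[Q(\cdot+t)],\qquad\int[Q]=0\ \text{ for nonconstant }Q.$$

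The $[Q]$ with $Q(0)=0$ form an orthonormal basis, which the action permutes up to scalars. Those of degree $2$ have infinite orbits. Those of degree $1$ are eigenfunctions with nontrivial eigenvalue. So the system is ergodic. Functions built from disjoint sets of the $\xi_i$ generate independent factors.

Let $\varphi=M_1$ and $\psi=M_2$ be nonsingular. Put $J=M_2M_1^{-1}$ and $n=M_1g$. The four points are then $bn$, for $b\in\{0,1,J,1+J\}$.

There is a nonsingular symmetric rational matrix $S$ with $SJ$ symmetric [TZ]. Then $Sm$ is symmetric for all $m\in\mathbb Q[J]$. Identify a symmetric matrix $R$ with the form $R(x)=x^{\mathsf T}Rx$, and put $z_m=[\xi_1Sm]$. Expanding the polynomials gives, for generic $g$,
$$\int\prod_iT_{b_in}z_{m_i}=\begin{cases}e\big(\xi_1(S\sum m_ib_i^2)(n)\big)&\text{if }\sum m_i=\sum m_ib_i=0,\\0&\text{otherwise.}\end{cases}\tag{9}$$

Let $\Sigma_3(v)$ be the sum of the four sequences $I$ having three arguments equal to $v$ and one equal to $1$.

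**Lemma 5.** *Suppose $J\pm1$ are invertible. Suppose also that either ($\alpha$) $d=1$ and $J>1$, or ($\beta$) $J$ has two eigenvalues $\pm\lambda$. Then there are $c>0$ and bounded functions $u,v$, not involving $\xi_0$, with the following properties. The function $v$ is real with integral zero. For generic $g$, its correlations at any two of the four points vanish, and*
$$2\operatorname{Re}I(u,\bar u,\bar u,u)+\tfrac12\Sigma_3(v)=-c.$$

*Proof.* Take $u=z_{J-1}+z_{1-J}+iz_{J+1}+iz_{-J-1}$. By (9), the term $I(z_{m_0},\bar z_{m_1},\bar z_{m_2},z_{m_3})$ survives exactly when
$$m_0+m_3=m_1+m_2,\qquad(1+J)m_3=m_1+Jm_2.\tag{10}$$
Its value is then $e(\xi_1(SJ(m_1+m_2))(n))$.

If $m_1+m_2=0$, then $m_0=-m_3$ and $(1+J)m_3=(1-J)m_1$. This excludes $m_3=\pm m_1$, so the coefficient of the term is $(\pm i)^2=-1$. Such terms exist: take $m_1=1+J$ and $m_3=1-J$.

Otherwise $m_1+m_2$ is one of $\pm2$, $\pm2J$, $\pm2(J\pm1)$, so it is invertible. Pairing $(m_i)$ with $(-m_i)$, we obtain a finite sum
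$$2\operatorname{Re}I(u,\bar u,\bar u,u)=-c+\sum_kc_kC_k,\qquad C_k=\cos\big(2\pi\xi_1(Sq_kJ(J-1))(n)\big).$$
Here $c>0$, the $c_k$ are real, and the $q_k\in\mathbb Q[J]$ are invertible.

We cancel the oscillating terms with three-point correlations. Let $\Omega=\{\pm1,\pm J,\pm(J-1)\}$. For each $k$, let $\ell_k$ be a linear form whose $d$ coefficients are previously unused $\xi_i$ with $i\ge2$. Set
$$v_k=\sum_{m\in\Omega}[\xi_1Sq_km+\ell_k\circ m].$$
This function is real and has integral zero.

A correlation of two or three factors with mixed indices $k$ vanishes, since some $\ell_k$ occurs only once. For a single $k$, the conditions for survival are those in (9), and under them the $\ell_k$ terms cancel. Two-point terms cannot survive, since the differences $b-b'$ are invertible.

A three-point term at positions $b,b',b''$ survives exactly when
$$(m,m',m'')=t(b'-b'',\,b''-b,\,b-b')\quad\text{for some }t\in\mathbb Q[J].$$
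Up to sign and order, these differences are $1,J,J+\iota$ with $\iota=\pm1$. Thus $t,\ tJ,\ t(J+\iota)\in\Omega$, and $\sum mb^2=\pm tJ(J+\iota)$. We claim that the latter equals $\pm J(J-1)$.

In case ($\alpha$), $tJ\in\Omega$ forces $|t|\le1$. If $|t|=J-1<1$, it forces $J(J-1)=1$, which is impossible for rational $J$. So $t=\pm1$, and then $\iota=-1$.

In case ($\beta$), every polynomial of degree at most $2$ annihilating $J$ is a multiple of $x^2-\lambda^2$. There are three possibilities.

- If $t=\pm1$, then $\iota=-1$.
- If $t=\pm(J-1)$, then $tJ\in\Omega$ forces $J^2\in\{0,1\}$, which is excluded.
- If $t=\pm J$, then $J^2=-1$ and $\iota=1$. In this case $J^2(J+1)=J(J-1)$.

This proves the claim. The surviving terms come in conjugate pairs, and $(J-1,-J,1)$ at positions $(0,1,J)$ is one of them. So $\Sigma_3(v_k)=N_kC_k$ with $N_k>0$. Take $v=\sum_k(-2c_k/N_k)^{1/3}v_k$, with real cube roots. ∎

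Call a unimodular function $w$ a *twist* if, for generic $g$ and all $\nu\in\{0,\pm1\}^4$,
$$I(w^{\nu_0},\dots,w^{\nu_3})(g)=\begin{cases}1&\text{if }\nu=0\text{ or }\nu=\pm(1,-1,-1,1),\\0&\text{otherwise.}\end{cases}$$
Suppose an ergodic system carries a twist $w$ and, on an independent factor, the functions $u,v$ of Lemma 5. Put
$$f=\tfrac12+\varepsilon^3(wu+\overline{wu})+\varepsilon^4v.\tag{11}$$
Then $\int f=\frac12$. Terms of $I(f,f,f,f)$ with one, two or three factors $w^{\pm1}$ vanish generically. What remains is
$$\tfrac1{16}+\varepsilon^{12}\big(2\operatorname{Re}I(u,\bar u,\bar u,u)+\tfrac12\Sigma_3(v)\big)+O(\varepsilon^{16})=\tfrac1{16}-c\varepsilon^{12}+O(\varepsilon^{16}).$$
For small $\varepsilon$, this disproves the LIP.

### 6.2 Necessity in Theorem C(i)

Let $y,y'$ be eigenvectors of $J^{\mathsf T}$ with eigenvalues $\lambda,-\lambda$. Then $B=yy'^{\mathsf T}+y'y^{\mathsf T}$ is nonzero and symmetric, and $BJ$ is antisymmetric. These symmetry conditions are rational and linear, so they also have a nonzero rational solution $B$.

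The function $w=[\xi_0B]$ is a twist. Indeed, a term survives exactly when
$$\sum\nu_i=0,\qquad(\nu_1+\nu_3)B+(\nu_2+\nu_3)BJ=0.$$
Taking symmetric and antisymmetric parts shows that $\nu$ is a multiple of $(1,-1,-1,1)$. The value is then $e(2\nu_0\xi_0n^{\mathsf T}BJn)=1$. If $J\pm1$ are invertible, (11) finishes the proof.

Otherwise, after changing the sign of $M_2$ if necessary, $M_1+M_2$ is singular. Adjoin random phases $\zeta$ on $\mathbb Z^d/(M_1+M_2)\mathbb Z^d$. For a small real $t>0$, put
$$u=\zeta_0z_{J-1}+\bar\zeta_0z_{1-J}+it(z_{J+1}+z_{-J-1}).$$
In the quotient the four points are $0,n,-n,0$, and the first three are generically distinct. So in a surviving term of $I(u,\bar u,\bar u,u)$, the random phases are either absent or form a conjugate pair in positions $0$ and $3$.

Terms of the first kind are $O(t^4)$. In terms of the second kind $m_0+m_3=0$, so by (10) each equals $-t^2$. One such term has $m_1=1+J$ and $m_3=1-J$. Hence $\operatorname{Re}I(u,\bar u,\bar u,u)\le-t^2+O(t^4)<0$. Now use (11) with $v=0$. ∎

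### 6.3 Proof of Theorem B

Assume $0<r<s$. Write $G=\mathbb Z\oplus H$, where $H=L\oplus L$ and $L=\bigoplus_{\mathbb N}\mathbb Z_{(p)}$. Dot products on $L$ can be reduced modulo powers of $p$. The subgroup $pH$ is null. The product of an ergodic $\mathbb Z$-system and an ergodic $H$-system is an ergodic $G$-system. Let $v_p$ be the $p$-adic valuation.

**Case 1: $v_p(r)\ne v_p(s)$.** By Lemma 5($\alpha$) and (11), it suffices to find a twist on an ergodic $H$-system. This task is symmetric in $r,s$, so for it we may suppose $v_p(s)>v_p(r)$.

Let $q=p$ if $p$ is odd, and $q=4$ if $p=2$. Then $q>2$ and $q\mid2s$. Define, modulo $1$,
$$D((a,b),(x,y))=\frac{a\cdot y-b\cdot x}q,\qquad c(a,b)=\frac{s\,a\cdot b}q.$$
Then $D(h,h)=0$ and $c(h+h')=c(h)+c(h')+sD(h,h')$.

Let $Y$ be the set of $W:H\to S^1$ for which some $z\in\hat H$ satisfies
$$W(t+sh)=e\big(c(h)+D(h,t)+z(h)\big)W(t)\qquad(t,h\in H).$$
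This set is compact and shift-invariant. It is nonempty: take $z=0$, prescribe $W$ on a transversal of $sH$, and extend by the formula. The identity for $c$ makes this consistent.

Choose an ergodic invariant measure on $Y$, adjoin random phases $\zeta$ on $H/sH$, and put $w=W(0)\zeta_0$.

If $h\notin pH$, then $rh\notin sH$. So the random phases kill a term unless $\nu_2=-\nu_0$ and $\nu_1=-\nu_3$. In that case the integrand is $e((\nu_3-\nu_0)(c(h)+z(h)))$. This equals $1$ if $\nu_0=\nu_3$. Otherwise it is an eigenfunction with eigenvalue $(\nu_3-\nu_0)D(h,\cdot)$. That eigenvalue is nonzero because $D(h,\cdot)$ has order $q>2$, so the integral vanishes. Thus $w$ is a twist.

**Case 2: $v_p(r)=v_p(s)=m\ge1$.** We use Behrend's construction, as in [BHK, ABS]. Write $r=p^mr'$ and $s=p^ms'$, and let $N$ be a large power of $p$. There is $B\subset\mathbb Z/N$ of size $N^{1-o(1)}$ in which $(s'-r')y_0+r'y_2=s'y_1$ has only constant solutions [Be].

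On each coset of $p^mH$, independently, let $W$ be a Haar-random affine map to $\mathbb Z/N$. This field is stationary. It is ergodic, since any two cylinder events become independent under a generic translation. Let $A=\{W(0)\in B\}$.

For $h\notin pH$, we have $(W(0),W(rh),W(sh))=(y,y+r'y',y+s'y')$ with $(y,y')$ uniform. All three values lie in $B$ only if $y'=0$. So the intersection has measure at most $|B|/N^2<(|B|/N)^4=\mu(A)^4$.

**Case 3: $p=2$, and $r,s$ are odd.** The integers $\theta=r+s$ and $\delta=s-r$ are even, with $\theta>\delta>0$.

Let $Y$ be the set of triples $(Q,W,W')$ of the following kind. The map $Q:H\to\mathbb Z/2$ is $(x,y)\mapsto x\cdot y$ plus an affine function. The maps $W,W':H\to\{\pm1\}$ satisfy
$$\begin{aligned}W(t+\theta(a,b))&=(-1)^{Q(t+(a,0))-Q(t)}\,W(t),\\W'(t+\delta(a,b))&=(-1)^{Q(t+(0,b))-Q(t)}\,W'(t).\end{aligned}$$
The exponents are additive in $(a,b)$ and depend only on $t$ modulo $2H$. So $Y$ is nonempty. It is also compact and shift-invariant.

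Choose an ergodic measure on $Y$. Adjoin independent random phases $\zeta$ on $H/\theta H$ and $\zeta'$ on $H/\delta H$. Take the product with the $\mathbb Z$-system of §6.1, and put
$$u_1=1_{Q(0)=0}\,W(0)\,\zeta_0\,[\delta\xi_1x^2],\qquad u_2=1_{Q(0)=1}\,W'(0)\,\zeta'_0\,[-\theta\xi_1x^2],$$
$$f=\tfrac12+\varepsilon(u_1+\bar u_1+u_2+\bar u_2).$$

Let $g=(n,h)$, with $n\ne0$ and $h=(a,b)\notin2H$. The sets $\{0,\theta h\}$ and $\{rh,sh\}$ lie in different cosets of $2H$. So in a surviving term, positions $0,3$ carry constants or a conjugate pair, and so do positions $1,2$.

Let $k,k'\in\{0,\pm\delta,\pm\theta\}$ be the coefficients of $\xi_1x^2$ in positions $0$ and $1$. The total polynomial is
$$-\xi_1(k\theta+k'\delta)(2nx+\theta n^2).$$
Thus $(k,k')$ is $0$ or $\pm(\delta,-\theta)$. Apart from the constant term, only $I(u_1,u_2,\bar u_2,\bar u_1)$ and its conjugate survive.

Since $h+(0,b)\equiv(a,0)$ modulo $2H$,
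$$W(0)W(\theta h)W'(rh)W'(sh)=(-1)^{Q(0)+Q(h)}.$$
Each of the two terms therefore equals $-\Pr(Q(0)=0,\ Q(h)=1)$.

The function $(-1)^{Q(0)+Q(h)}$ is an eigenfunction with nontrivial eigenvalue $(x,y)\mapsto(a\cdot y+b\cdot x)/2$. So $\Pr(Q(0)\ne Q(h))=\frac12$. Shifting by $h$ swaps $Q(0)$ and $Q(h)$, so the probability above is $\frac14$. Hence $I(f,f,f,f)=\frac1{16}-\frac{\varepsilon^4}2$ generically, while $\int f=\frac12$.

These cases cover every prime dividing $2rs$. Finally, $(\mathbb Q_{>0},\cdot)\cong\bigoplus_{\mathbb N}\mathbb Z$ maps onto $G$. Pulling an action back preserves ergodicity, and the preimage of a non-syndetic set is not syndetic. ∎

## 7. Completion of the proof of Theorem C

**Sufficiency in (i).** Let $N$ be the adjugate of $M_1$. Then $\varphi=M_1N=(\det M_1)\,\mathrm{Id}$ commutes with $\psi=M_2N=(\det M_1)J$.

Let $P$ be the homogenised characteristic polynomial of $J$, with denominators cleared. Then $P(\varphi,\psi)=0$, and the eigenvalue condition says that $P(\varphi,-\psi)$ is nonsingular. So Theorem A applies to $(\varphi,\psi)$. Since $N$ maps syndetic sets to syndetic sets, (i) follows.

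**Part (ii).** Necessity follows from (i) with $p(n)=n$, because the eigenvalues of multiplication by $s/r$ are its conjugates.

For sufficiency we adapt the reduction in [AB], using the following two published results for ergodic $\mathcal O_K$-systems.

- Let $l_1,\dots,l_k\in\mathcal O_K$ be distinct and nonzero, and let $q$ be a nonconstant $\mathcal O_K$-valued polynomial. The $L^2$ limit $\operatorname{UC-lim}_n\prod T_{l_iq(n)}f_i$ is unchanged on projecting the $f_i$ to the nilfactor $\mathcal Z_{k-1}$. For totally ergodic systems it does not depend on $q$ [AB, Theorem D].
- The nilfactor is an inverse limit of nilsystems [Gr, Theorem 4.1.2].

A constant intersective polynomial is zero, so assume $p$ is nonconstant. By intersectivity, for each $N$ there are $x_N\in\mathcal O_K$ and $D_N\in\mathbb N$ such that $p_N(n)=p(x_N+D_Nn)$ takes values in $N!\,\mathcal O_K$.

We claim that every sequence $a=I(f_0,\dots,f_3)$ from an ergodic system, for the pattern $(0,r,s,r+s)$, satisfies
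$$\operatorname{UC-lim}_na(p_N(n))-\operatorname{UC-lim}_na(N!\,n)\to0\qquad(N\to\infty).\tag{12}$$
If $r+s=0$, first merge $f_3$ into $f_0$. By the two results above, and up to a uniformly small error, we may assume the system is an ergodic nilsystem. For large $N$, the group $N!\,\mathcal O_K$ preserves each of its finitely many connected components and acts totally ergodically on each. The two limits in (12) are then equal. This proves the claim.

Any character $\chi$ can be written as $\chi(n)=\chi'(rn)$. Pass to an ergodic extension in which $\chi'$ is an eigenvalue. There
$$e(\chi)a=I(\overline{e_{\chi'}}f_0,\,e_{\chi'}f_1,\,f_2,\,f_3).$$
By linearity and uniform approximation, (12) holds for $\eta a$ and for $\eta$, for every almost periodic $\eta$.

Now let $a=I(1_A,1_A,1_A,1_A)$. The pair $(r,s)$ satisfies the hypothesis of Theorem A, with $P$ the homogenised integral minimal polynomial of $s/r$. By (8), Lemma 2 supplies a neighbourhood $U$ for $\alpha=\mu(A)^4$.

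Choose $\eta=\eta_0\circ\pi$ supported in $U$. Here $\pi$ is a homomorphism to a finite-dimensional torus, and $\eta_0\ge0$ is continuous with $\eta_0(0)>0$. The decreasing closed subgroups $\overline{\pi(N!\,\mathcal O_K)}$ stabilise. So $\operatorname{UC-lim}_n\eta(N!\,n)$ equals a fixed $\kappa>0$ for large $N$.

Put $b=\eta\cdot(a-\mu(A)^4+2\varepsilon)$. Since $\eta1_{N!\mathcal O_K}$ is a positive multiple of a weight on $U$,
$$\operatorname{UC-lim}_nb(N!\,n)\ge\varepsilon\kappa.$$
By (12), $\operatorname{UC-lim}_nb(p_N(n))>0$ for large $N$. Hence $\{n:a(p_N(n))>\mu(A)^4-2\varepsilon\}$ is syndetic. So is its image under $n\mapsto x_N+D_Nn$. ∎
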